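\documentclass[12pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{sectsty}
\allsectionsfont{\mdseries\centering\scshape}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bN}{\mathbf N}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Toroidalization of Locally Toroidal Morphisms in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

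Schemes in this paper are Noetherian, separated, excellent and finite
dimensional, and morphisms are of finite type. No ground field is fixed. The
characteristic may be zero, positive or mixed.

A reduced divisor $D$ on a regular scheme has \emph{simple normal crossings}
(SNC) if, at each point, equations of the components through that point belong
to a regular system of parameters. A closed subscheme $Z$ \emph{makes SNCs with}
$D$ if, at each point of $Z$, this system can be chosen to contain generators of
the ideal $\cI_Z$ as well. A \emph{stratum} of $D$ is an irreducible component
of an intersection of one or more components of $D$.

For a morphism $f$ and a divisor $E$ on its target, $f^*E$ is the pullback and
$f^{-1}(E)$ is the reduced inverse image. We write $\Sing(f)$ for the set where
$f$ is not smooth, and $\Disc(f)$ for the closure of its image.

\begin{definition}\label{def:toroidal}
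Let $f:X\to Y$ be a dominant morphism of regular integral schemes and $E$ a SNC
divisor on $Y$. Then $f$ is \emph{toroidal with respect to $E$} if
$D=f^{-1}(E)$ is a SNC divisor and $f:(X,D)\to(Y,E)$ is logarithmically smooth
in the sense of Kato \cite{K}. A \emph{toroidalization} of $f$ is a commutative
diagram
\[
\xymatrix{X_1\ar[r]^{f_1}\ar[d]_{\lambda}&Y_1\ar[d]^{\pi}\\ X\ar[r]^f&Y}
\]
in which $\lambda$ and $\pi$ are sequences of blowups with regular centers and
$f_1$ is toroidal with respect to some SNC divisor on $Y_1$.
\end{definition}

For varieties over an algebraically closed field, this is the usual requirement
that $\Sing(f)\subset D$ and that $f$ be formally toric at each closed point.
Indeed, the exponent matrix of a generically smooth toric morphism has full rank
over the ground field, which gives logarithmic smoothness. The converse follows
from \cite[(3.5)]{K}.

The toroidalization problem \cite[Problem 6.2.1]{AKMW} asks for such a diagram
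in characteristic zero. Cutkosky solved it for $\dim X\le3$ in \cite{C1,C2}. In
characteristic $p$ it fails already for the map of curves $y=x^p+x^{p+1}$ (see
\cite{C2}), so a local hypothesis is needed. The following one comes from
\cite{H}.

\begin{definition}\label{def:local}
A \emph{chart} for $f$ is a triple $(U,V,E)$, where $U\subset X$ and
$V\subset Y$ are nonempty open sets with $f(U)\subset V$, and $E$ is a SNC
divisor on $V$ with respect to which $U\to V$ is toroidal. The morphism $f$ is
\emph{locally toroidal} if it has an \emph{atlas}, that is, finitely many charts
$(U_i,V_i,E_i)$ such that the $U_i$ cover $X$ and the $V_i$ cover $Y$.
\end{definition}

\begin{question}[Cutkosky]\label{question}
Does every locally toroidal morphism have a toroidalization?
\end{question}

Over an algebraically closed field of characteristic zero the answer is yes.
Hanumanthu \cite{H} proved this when $Y$ is a surface, and Ahmadian \cite{A}
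proved it for quasi-projective varieties of any dimension. Her proof uses
embedded resolution on $Y$ and principalization on $X$, both in characteristic
zero. We know of no earlier result in positive or mixed characteristic.

This paper removes the hypothesis on the characteristic. Theorem \ref{main}
answers Question \ref{question} positively, for $X$ of any dimension, in each of
the following cases:
\begin{enumerate}
\item[(a)] $\dim Y\le3$;
\item[(b)] $\dim Y=4$ and $f$ is proper;
\item[(c)] $Y$ has any dimension, and $U_i=f^{-1}(V_i)$ for all $i$.
\end{enumerate}

We do not settle the remaining cases, but we show that they are problems of
resolution of singularities. Embedded resolution in dimension $d-1$ gives a
positive answer for targets of dimension $d$, and dimension $d-2$ is enough when
$f$ is proper (Theorem \ref{conditional}). Conversely, a positive answer for
targets of dimension $d$ gives embedded resolution of hypersurfaces of dimension
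$d-1$, and its proper case gives log resolution of divisors of dimension $d-2$
(Theorem \ref{converse}). So raising the bound in (a) or in (b) would resolve
three-dimensional hypersurfaces, together with their ambient space, in every
characteristic. We have not found such a result in the literature.

\medskip
\noindent\textbf{Brief outline of the proof.}

As in \cite{H} and \cite{A}, we blow up $Y$ one center at a time, and after each
step we blow up $X$ so that the morphism lifts and stays locally toroidal. The
ideal to be principalized on $X$ is monomial in each chart, but the coordinates
of different charts are unrelated. In Section 2 we single out \emph{permissible}
centers by a condition on zero divisors, which does not mention a chart. Lemma
\ref{effect} describes the effect of blowing them up. In Section 3 we show that
permissible centers suffice to principalize, in every dimension and
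characteristic. Thus no resolution theorem is needed on $X$.

On $Y$, the method of \cite{H,A} is to resolve the closures of all the $E_i$ and
to put them into the final divisor. This proves (a). For (b) and (c) we instead
\emph{remove} from the atlas those components of the $E_i$ over whose generic
point the morphism is smooth. Part I of Lemma \ref{effect} shows that removal
becomes possible after principalizing one explicit ideal on $Y$. In case (c)
that ideal is locally monomial. In case (b) it can be handled with centers of
dimension at most two. Section 4 derives what is needed for this from the
resolution of surfaces by Cossart, Jannsen and Saito \cite{CJS}. The main
theorems are proved in Section 5.

Several tools are adapted from other work. Lemma \ref{model} is a concrete form
of a criterion of Olsson \cite{O}. The induction in Section 3 is the familiar
one for monomial data, as in Spivakovsky \cite{S} and Bierstone--Milman
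\cite{BM}; what we add is that its centers are permissible. W{\l}odarczyk
\cite{W} treats independence of toric charts for locally toric varieties by a
different method. The use of families of Cartier divisors as boundaries is taken
from \cite[Section 4]{CJS}. For related deductions of principalization from
desingularization, see \cite{CPS}.

\section{Permissible Blowups}

Let $U\subset X$ and $V\subset Y$ be open with $f(U)\subset V$. Suppose that $E$
on $V$ and $D=U\cap f^{-1}(E)$ are SNC divisors, and let $p\in U$. After
shrinking $U$ and $V$, their equations are $u_1\cdots u_r=0$ and
$x_1\cdots x_n=0$, where all $u_k$ and $x_j$ vanish at $p$. Then
\begin{equation}\label{form}
u_k=\gamma_kx^{a_k},\qquad \gamma_k\text{ a unit},\quad 0\ne a_k\in\mathbb N^n .
\end{equation}
Put
\[
T=\Spec_V\cO_V[\xi_1,\dots,\xi_n,g_1^{\pm1},\dots,g_r^{\pm1}]/(u_k-g_k\xi^{a_k})_{k},
\]
and define $\Phi:U\times\Gm^n\to T$ by $\xi_j=t_jx_j$ and
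$g_k=\gamma_kt^{-a_k}$.

\begin{lemma}\label{model}
The morphism $U\to V$ is toroidal if and only if $\Phi$ is smooth. In that case
the morphisms
\[
\{x=0\}\times\Gm^n\longrightarrow\{u=0\}\times\Gm^r
\quad\text{and}\quad \{x=0\}\longrightarrow\{u=0\}
\]
are smooth. In particular $f$ is smooth on $U\setminus D$, and it sends the
generic point of a stratum of $D$ to the generic point of a stratum of $E$.
\end{lemma}

\begin{proof}
Give $T$ the logarithmic structure defined by the $\xi_j$. The map $T\to V$ has
the chart $\mathbb N^r\to\mathbb N^n\oplus\mathbb Z^r$, $e_k\mapsto(a_k,e_k)$,
which is split injective on groups. So $T\to V$ is logarithmically smooth
\cite[(3.5)]{K}, and its logarithmic differentials are free on the
$d\log\xi_j$. The morphism $\Phi$ is strict, so it is smooth exactly when it is
logarithmically smooth \cite[(3.8)]{K}.

If $U\to V$ is toroidal, the forms $\Phi^*d\log\xi_j=d\log t_j+d\log x_j$ are
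part of a basis of the logarithmic differentials of $U\times\Gm^n$ over $V$.
Hence $\Phi$ is smooth by \cite[(3.12)]{K}. Conversely, if $\Phi$ is smooth,
then $U\times\Gm^n$ is logarithmically smooth over $V$, and so is its retract
$U$.

The first displayed morphism is the base change of $\Phi$ to $\{\xi=0\}$. The
smoothness of the second follows from that of the first.
\end{proof}

Now let $(U,V,E)$ be a chart and $H$ a prime divisor of $V$. Call $H$
\emph{critical} if $f$ fails to be smooth at some point of $U$ over the generic
point of $H$. On $U$ write
\[
f^*H=P_H+R_H,
\]
where the components of $P_H$ dominate $H$ and those of $R_H$ do not. These
notions do not depend on $E$.

\begin{lemma}\label{remove}
Let $(U,V,E)$ be a chart.
\begin{enumerate}
\item If $H$ is a noncritical component of $E$, then $P_H$ is a regular divisor.
\item If $H\not\subset E$ and $E+H$ is SNC, then $(U,V,E+H)$ is a chart, $H$ is
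noncritical and $R_H=0$.
\item If $H$ is a noncritical component of $E$ and $R_H=0$, then $(U,V,E-H)$ is
a chart.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The divisor $P_H$ is reduced, because $f$ is smooth at its generic points.
Suppose that two of its components meet, and let $\eta$ be a generic point of
their intersection. No other component of $D$ contains $\eta$, so $H$ is the
only component of $E$ through $f(\eta)$. By Lemma \ref{model}, $f(\eta)$ is the
generic point of $H$. Then $f$ is smooth at $\eta$ and $f^*H$ is regular there,
a contradiction.

(2) and (3). Let $E_0$ be $E$ in case (2) and $E-H$ in case (3). Take $p\in U$
over $H$, use the notation (\ref{form}) for $E_0$, and let $w$ be an equation of
$H$. Then $x_1,\dots,x_n,w$ belong to a regular system of parameters at $p$. In
case (2) this holds because $\{x=0\}\to\{u=0\}$ is smooth, and in case (3) it
follows from (1).

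For $E_0+H$ we may therefore take $x_{n+1}=u_{r+1}=w$. This replaces $T$ by
$T\times\Gm$, and $\Phi$ by its product with the inversion of $\Gm$. So $f$ is
toroidal near $p$ for $E_0$ if and only if it is toroidal for $E_0+H$.

Finally, in case (2), the generic point of $H$ lies outside $E$, so $H$ is
noncritical. The generic points of $f^*H$ lie outside $D$, where $f$ is flat, so
$R_H=0$.
\end{proof}

An ideal sheaf is \emph{monomial} for a SNC divisor if each stalk is generated
by a nonempty set of monomials in equations of the components. It is
\emph{locally monomial} if every point has a neighborhood on which it is
monomial for some SNC divisor. Intersections, quotients and membership of
monomials are computed for such ideals as in a polynomial ring \cite{KS}.

For a prime divisor $F\subset X$ and $b\ge1$, let $\mathfrak a(F,b)$ be the
kernel of $\cO_Y\to f_*\cO_{bF}$. It is the unit ideal outside
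$\overline{f(F)}$. At a point of $\overline{f(F)}$, its stalk consists of the
functions $h$ with $\ord_F(h)\ge b$.

\begin{lemma}\label{valuation}
If $(U,V,E)$ is a chart and $F\cap U$ is a component of $D$, then
$\mathfrak a(F,b)|_V$ is monomial for $E$.
\end{lemma}

\begin{proof}
Let $\eta$ be the generic point of $F$. Then $f(\eta)$ is the generic point of a
stratum. Let $u_1,\dots,u_r$ be equations, at a point $q$ of this stratum, of
the components containing it. At $\eta$ write $u_k=\gamma_kx^{a_k}$ with
$a_k\ge1$. By Lemma \ref{model}, the elements $\bar\gamma_kt^{-a_k}$ of
$\kappa(\eta)(t)$ are algebraically independent over $\kappa(f(\eta))$.

Let $\mathfrak b_e\subset\cO_{Y,q}$ be generated by the $u^\alpha$ with
$\sum a_k\alpha_k\ge e$. An element
$h\in\mathfrak b_e\setminus\mathfrak b_{e+1}$ is congruent modulo
$\mathfrak b_{e+1}$ to a sum $\sum c_\alpha u^\alpha$ of terms of weight $e$,
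where some $c_\alpha\notin(u_1,\dots,u_r)$. The residue of $h/x^e$ at $\eta$ is
$\sum\bar c_\alpha\bar\gamma^\alpha$, which is nonzero by the algebraic
independence. So $\ord_F(h)=e$. Since $\bigcap_e\mathfrak b_e=0$, we get
$\mathfrak a(F,b)_q=\mathfrak b_b$.
\end{proof}

Let $J$ be a nonzero ideal on a regular integral scheme $X$, with zero set
$V(J)$. Call $\eta\in V(J)$ \emph{essential} for $J$ if the maximal ideal of
$\cO_{X,\eta}$ is generated by zero divisors of the module
$\cO_{X,\eta}/J_\eta$.

\begin{lemma}\label{essential}
Suppose that $J$ is monomial for $D$ near $\eta\in V(J)$. Then $\eta$ is
essential if and only if it is the generic point of a stratum of $D$ and every
component through $\eta$ occurs in a minimal monomial generator of $J_\eta$.
\end{lemma}

\begin{proof}
If $x_j$ divides a minimal generator $m$, then $m/x_j\notin J_\eta$, so $x_j$ is
a zero divisor. On the other hand, $J_\eta$ is an intersection of primary
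ideals, each generated by powers of such variables. Hence the zero divisors
generate the same ideal as the variables that occur in minimal generators. The
lemma follows.
\end{proof}

If $\sigma$ is the blowup of a regular integral center in $V(J)$, with
exceptional divisor $Q$, the \emph{controlled transform} of $J$ is
$J\cdot\cO(Q)$. We allow the center to be a divisor. In that case $\sigma$ is
the identity and $Q$ is the center.

\begin{definition}\label{def:permissible}
Let $J$ be locally monomial. A \emph{permissible blowup} for $J$ is the blowup
of the closure of an essential point. A \emph{permissible sequence} consists of
blowups that are permissible for the successive controlled transforms. It
\emph{principalizes} $J$ if the last controlled transform is the unit ideal.
\end{definition}

Suppose that $J$ is monomial for a SNC divisor $D$ on some open set. By Lemma
\ref{essential}, a permissible center either misses this open set or meets it in
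a stratum of $D$, and the controlled transform is monomial for the inverse image
of $D$. This holds for \emph{every} such $D$. In particular, permissible centers
are regular and the controlled transforms are locally monomial.

Let $f$ be locally toroidal, with a given atlas. An integral closed subscheme
$Z\ne Y$ is an \emph{admissible center} if $Z\cap V_i$ makes SNCs with $E_i$ for
all $i$. Suppose that $Z$ makes SNCs with $E$ in a chart $(U,V,E)$. On a small
neighborhood $V^+$ of a point of $Z\cap V$, we can choose a SNC divisor
\begin{equation}\label{plus}
E^+=E+L_1+\dots+L_s,\qquad L_j\supset Z\cap V^+,
\end{equation}
such that $Z\cap V^+$ is the intersection of the components that contain it. Put
$U^+=U\cap f^{-1}(V^+)$. By Lemma \ref{remove}(2), $(U^+,V^+,E^+)$ is a chart,
and $\cI_Z\cO_X$ is monomial for $D^+=U^+\cap f^{-1}(E^+)$. So $\cI_Z\cO_X$ is
locally monomial when $Z$ is admissible.

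\begin{lemma}\label{effect}
Let $Z$ be an admissible center of codimension $c\ge2$, and let $\pi:Y'\to Y$ be
its blowup. Let $\lambda:X'\to X$ be a permissible sequence that principalizes
$J=\cI_Z\cO_X$, and let $f':X'\to Y'$ be the induced morphism. Let $(U,V,E)$ be
a chart in which $Z$ makes SNCs with $E$, and put $U'=\lambda^{-1}(U)$ and
$V'=\pi^{-1}(V)$.

\smallskip\noindent{\rm\bf I.}
Let $H$ be a noncritical component of $E$ containing $Z\cap V$. Let $I$ be an
ideal on $V$ such that
\[
I\subset\cI_Z\qquad\text{and}\qquad I\cO_U\subset\cO_U(-R_H).
\]
Then the strict transform $H'$ is noncritical, and the controlled transform $I'$
satisfies $I'\cO_{U'}\subset\cO_{U'}(-R_{H'})$.

\smallskip\noindent{\rm\bf II.}
$(U',V',V'\cap\pi^{-1}(E\cup Z))$ is a chart for $f'$.
\end{lemma}

\begin{proof}
All centers of $\lambda$ lie over $Z$. So nothing changes over $V\setminus Z$,
and in particular $H'$ is noncritical. It remains to work over an open set $V^+$
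as in (\ref{plus}). There the centers of $\lambda$ are strata of the inverse
images of $D^+$.

\textbf{I.} Let $H=H_1,\dots,H_c$ be the components of $E^+$ that cut out $Z$.
On the $l$-th scheme $X_l$ of the sequence, write the pullback of $H$ as
$P_l+R_l$, where $P_l$ is the strict transform of $P_H$. By Lemma
\ref{remove}(1), $P_l$ is regular. It has no component in common with $R_l$ or
with the pullbacks of $H_2,\dots,H_c$. We prove by induction that, over $U^+$,
\begin{equation}\label{invariant}
I\cO_{X_l}\subset\cO_{X_l}(-R_l).
\end{equation}

Let $\eta$ be the generic point of the next center. If $\eta\notin P_l$, then
$R_{l+1}$ is the pullback of $R_l$, and (\ref{invariant}) persists. If
$\eta\in P_l$, then $R_{l+1}$ is that pullback plus the exceptional divisor. We
must then show that the ideal $I\cO_{X_l}(R_l)$ vanishes at $\eta$.

At $\eta$, let $x$ be an equation of $P_l$. Let $m,m_2,\dots,m_c$ be monomial
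equations of $R_l$ and of the pullbacks of $H_2,\dots,H_c$. None of these
monomials involves $x$, and
\[
J\cO_{X_l,\eta}=(xm,m_2,\dots,m_c).
\]
Suppose that $I\cO_{X_l}(R_l)$ does not vanish at $\eta$. Then
$m\in I\cO_{X_l,\eta}\subset J\cO_{X_l,\eta}$. So some $m_k$ divides $m$, and
$J\cO_{X_l,\eta}=(m_2,\dots,m_c)$. The controlled transform of $J$ is obtained
from this ideal by dividing by a monomial, so $x$ occurs in none of its minimal
generators. By Lemma \ref{essential}, $\eta$ is not essential. This
contradiction proves (\ref{invariant}).

Let $Q$ be the exceptional divisor of $\pi$, and let $X'=X_N$. Then
$R_{H'}=R_N-f'^*Q$ and $I'\cO_{X'}=I\cO_{X'}(f'^*Q)$ over $U^+$. So
(\ref{invariant}) gives the assertion.

\textbf{II.} The blowup of a stratum is a base change of a toric blowup of
affine space, so it is logarithmically \'etale. Hence $\pi f'=f\lambda$ is
logarithmically smooth over $(V^+,E^+)$. As $\pi$ is logarithmically \'etale,
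$f'$ is toroidal on $\lambda^{-1}(U^+)$ with respect to $\pi^{-1}(E^+)$, by
\cite[(3.12)]{K}. This divisor is the sum of $\pi^{-1}(E\cup Z)$ and the strict
transforms $L_j'$.

By Lemma \ref{remove}(2), each $L_j$ is noncritical and $R_{L_j}=0$. Apply Part
I to the chart $(U^+,V^+,E^+)$, with $H=L_j$ and $I=\cI_Z$. Since $I'$ is the
unit ideal, $R_{L_j'}=0$. Lemma \ref{remove}(3) now removes the $L_j'$ one at a
time.
\end{proof}

\section{Principalization}

We show that permissible sequences can always principalize. The induction
requires rational exponents.

Let $D$ be a SNC divisor on a regular scheme $U$. A \emph{list} is a finite
nonempty family $\bA=(A_j)$ of effective $\mathbb Q$-divisors supported on $D$.
Let $|A_j|_p$ be the sum of the coefficients in $A_j$ of the components through
$p$. Put
\[
\ord_p\bA=\min_j|A_j|_p,\qquad S(\bA)=\{p\in U:\ord_p\bA\ge1\}.
\]
The set $S(\bA)$ is a union of strata. If $\sigma$ is the blowup of one of these
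strata, with exceptional divisor $Q$, the \emph{transform} of $\bA$ is the list
$\bA'=(\sigma^*A_j-Q)$ on $\sigma^{-1}(D)$. We have
$S(\bA')\subset\sigma^{-1}S(\bA)$.

Let $C$ be a stratum with generic point $\eta$. A component $F\supset C$ is
\emph{idle} at $C$ if, for each $j$, some member of $\bA$ is at most $A_j$ near
$\eta$ and does not contain $F$. The stratum $C$ is \emph{good} if
$C\subset S(\bA)$ and no component is idle at $C$. To \emph{resolve} $\bA$ is to
blow up good strata of its successive transforms until $S(\bA)$ is empty.

Goodness is a condition at the generic point. So a sequence of good blowups over
an open subset extends to $U$, by taking closures of the centers. We may
therefore cover $S(\bA)$ by finitely many open sets and resolve over them in
turn. For this, the hypothesis used on each open set must survive the blowup of
any stratum in $S(\bA)$.

\begin{theorem}\label{lists}
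Every list can be resolved.
\end{theorem}

\begin{proof}
We use induction on $\dim U$. In dimension zero $S(\bA)$ is empty. Note that a
common denominator of the coefficients of $\bA$ is also one for all of its
transforms.

\smallskip
\textbf{Step 1.} \emph{The list has a single member $M$.}

Let $r$ be the least codimension of a stratum in $S(M)$. Among the strata of
codimension $r$, choose $C$ for which the value $\mu$ of $|M|$ at the generic
point is largest. Let $F_1,\dots,F_r$ be the components containing $C$, with
coefficients $m_1,\dots,m_r$. The minimality of $r$ gives $\mu-m_k<1$. So
$m_k>\mu-1\ge0$ for all $k$, and $C$ is good.

Blow up $C$. The exceptional divisor $Q$ has coefficient $\mu-1$. A stratum in
$Q$ is not contained in the strict transform of some $F_k$. Replacing $Q$ by
$F_k$ among the components that define it, we obtain a stratum of $D$ of the
same codimension with a strictly larger value. So $Q$ contains no stratum of
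codimension less than $r$ with value at least $1$, and none of codimension $r$
with value at least $\mu$.

Hence $r$ increases, or $r$ is unchanged and $\mu$ decreases, or both are
unchanged and fewer strata attain them. As $r\le\dim U$ and the denominator of
$\mu$ is bounded, the process stops.

\smallskip
\textbf{Step 2.} \emph{The coefficients of some member $A_0$ add up to at most
$1$.}

We may assume that the sum is $1$, since otherwise $S(\bA)$ is empty. Then
$S(\bA)$ lies in every component of $A_0$. So under the blowup of any stratum in
$S(\bA)$, the transform of $A_0$ is its strict transform, and the hypothesis of
this step survives.

Choose a component $F$ of $A_0$, and let $\beta_j$ be its coefficient in $A_j$.
The component $F$ is not idle at any stratum in $S(\bA)$, because a member that
is at most $A_0$ and omits $F$ has value less than $1$. If all $\beta_j\ge1$,
then $A_0=F$, and blowing up $F$ resolves $\bA$.

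Otherwise, define a list $\bC$ on $F$, supported on $(D-F)|_F$, by
\[
C_j=\frac{(A_j-\beta_jF)|_F}{1-\beta_j}\qquad\text{for those $j$ with }\beta_j<1.
\]
Then $S(\bC)=S(\bA)$. Let $\sigma$ blow up a stratum in $S(\bC)$, and let $F'$
be the strict transform of $F$. We have
\[
(\sigma^*A_j-Q)-\beta_jF'=\sigma^*(A_j-\beta_jF)-(1-\beta_j)Q,
\]
so the formation of $\bC$ commutes with taking transforms.

If $\beta_j<1$ and $A_{j'}\le A_j$ near a point of $F$, then
$\beta_{j'}\le\beta_j$ and $C_{j'}\le C_j$ near that point. So a component other
than $F$ that is idle for $\bA$ has a trace on $F$ that is idle for $\bC$. Thus
a good stratum for $\bC$ is good for $\bA$. By induction $\bC$ can be resolved,
and this resolves $\bA$.

\smallskip
\textbf{Step 3.} \emph{The general case.}

Assume that $S(\bA)\ne\emptyset$. Let $M$ be the coefficientwise minimum of the
$A_j$. Put $N_j=A_j-M$ and $\bN=(N_j)$, and let $\delta$ be the maximum of
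$\ord_p\bN$ on $S(\bA)$.

Suppose that $\delta=0$. Then $S(\bA)$ is covered by open sets on each of which
one member is at most all the others. This property survives transforms. On such
an open set, resolving that member by Step 1 resolves $\bA$.

Suppose that $\delta>0$. Let $\bB$ be the list consisting of all $A_j$ and all
$N_j/\delta$. The set $S(\bB)$ is covered by finitely many open sets on each of
which the coefficients of some $N_j/\delta$ add up to $1$. By Step 2, we can
resolve $\bB$ by treating these sets in turn.

Throughout this process, the transform of $\bN/\delta$ has order at most $1$
over these open sets. So it has order exactly $1$ at each center. It follows
that, at each step, the minimum $M'$ of $\bA'$ and the differences
$N_j'=A_j'-M'$ are
\[
M'=\sigma^*M+(\delta-1)Q,\qquad N_j'=\sigma^*N_j-\delta Q.
\]
Thus the transform of $\bB$ is always the list formed from $\bA'$ and
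$\bN'/\delta$.

A component that is idle for $\bA$ is idle for $\bN$, hence for $\bB$. So all
the centers are good for $\bA$. Once $\bB$ is resolved, $\ord_p\bN<\delta$ on
$S(\bA)$. As the denominator of $\delta$ is bounded, finitely many repetitions
make $S(\bA)$ empty or $\delta$ zero.
\end{proof}

\begin{theorem}\label{principalization}
A locally monomial ideal $J$ on a regular integral scheme is principalized by
some permissible sequence.
\end{theorem}

\begin{proof}
Take a finite open cover on each member of which $J=\sum_j\cO(-A_j)$, for a list
$\bA$ with integer coefficients. Then $S(\bA)=V(J)$, and the transform of $\bA$
defines the controlled transform of $J$. A component is idle at a stratum
exactly when it occurs in no minimal generator at the generic point. By Lemma
\ref{essential}, the generic point of a good stratum is therefore essential.

Resolve the list on the first open set, blowing up the closure of each center.
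This is a permissible sequence. Its centers are strata over the other open sets
that they meet, so the controlled transform is again given there by lists. Treat
the remaining open sets in turn.
\end{proof}

\section{Resolution in the Target}

Centers in $Y$ must make SNCs with several unrelated divisors at once. We keep
track of these as follows.

A \emph{boundary} on a regular integral scheme $Y$ is a finite family $\cB$ of
effective Cartier divisors. Members may be empty or repeated. A regular integral
closed subscheme $Z$ is \emph{adapted} to $\cB$ if the following holds at each
of its points: the equations of those members that pass through the point
without containing $Z$ restrict to part of a regular system of parameters of
$Z$.

Let $\pi$ be the blowup of an adapted center $Z\ne Y$, with exceptional divisor
$Q$. The \emph{transform} of a member $B$ is $\pi^*B-Q$ if $Z\subset B$, and
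$\pi^*B$ otherwise. These transforms, together with the \emph{new member} $Q$,
form the transformed boundary. An \emph{adapted sequence} is a sequence of such
blowups. The definitions give the following facts.

\begin{enumerate}
\item[(B1)] Suppose that a subfamily restricts on an open set $V$ to the
distinct components of a SNC divisor $E$, apart from empty divisors. Then an
adapted center $Z$ makes SNCs with $E$. The transforms of the subfamily restrict
to the strict transforms, and together with $Q$ they give the components of
$\pi^{-1}(E\cup Z)$. In particular, the nonempty new members of an adapted
sequence are the distinct components of a SNC divisor.
\item[(B2)] Let $W$ be an integral closed subscheme. While the centers are
properly contained in the strict transforms of $W$, a member containing $W$
continues to contain them. Such a member can be ignored.
\item[(B3)] Let $W$ be regular, integral and contained in no member. A subscheme
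of $W$ is adapted to $\cB$ if and only if it is adapted to the trace $\cB|_W$.
Traces commute with transforms for centers properly contained in $W$.
\end{enumerate}

\begin{lemma}\label{separate}
Suppose that all members of $\cB$ are supported on a SNC divisor $\Delta$. Then
there is an adapted sequence, whose centers are strata of the inverse images of
$\Delta$, after which the transforms of the members of $\cB$ are empty.
\end{lemma}

\begin{proof}
If some member is nonempty, choose a maximal subfamily whose members have a
common point. Resolve it as a list, by Theorem \ref{lists}. Each center lies in
the transforms of all members of this subfamily, and misses the transforms of
the other members of $\cB$. Being a stratum, it is also adapted to the new
members. At the end, fewer subfamilies of $\cB$ have transforms with a common
point. Repeat.
\end{proof}

We say that \emph{embedded resolution in dimension $n$} holds over a scheme $S$
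if the following is true.

\begin{enumerate}
\item[$(R_n)$] Let $T$ be a regular integral scheme of finite type over $S$, let
$B$ be a SNC divisor on $T$, and let $Z\not\subset B$ be an integral closed
subscheme of dimension at most $n$. Then there is a sequence of blowups after
which the strict transform of $Z$ makes SNCs with the boundary. Here the
boundary at each stage is the union of the inverse image of $B$ and the
exceptional divisors. The centers are regular, lie in the strict transforms of
$Z$, make SNCs with the boundaries, and lie over the set where $Z$ fails to make
SNCs with $B$.
\end{enumerate}

In dimension two, this follows from \cite{CJS} except for the last condition,
which needs an argument.

\begin{theorem}\label{surfaces}
$(R_2)$ holds over every $S$.
\end{theorem}

\begin{proof}
Let $V\subset T$ be the complement of the closed set where $Z$ fails to make
SNCs with $B$.

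We use the following result \cite[Theorem 0.3 and the paragraph after it]{CJS}.
There is a sequence of blowups of $T$ after which the strict transform of $Z$ is
regular. Its centers are regular, are nowhere dense in the strict transforms
$Z_l$, and make SNCs with the boundaries. Moreover, $Z_l$ is normally flat along
each center.

We may take the centers to be connected. By normal flatness, each center lies
entirely in the singular locus or entirely in the regular locus of $Z_l$. A
blowup of the second kind is an isomorphism near the singular locus and creates
no singular points. Omit all such blowups. The shortened sequence agrees with
the original one near the singular loci, boundaries included. So it still makes
$Z$ regular, and its centers lie outside $V$. We may thus assume that $Z$ is
regular.

Let $\cB$ be the trace on $Z$ of the components of $B$. By (B3), it suffices to
find an adapted sequence on $Z$, with centers outside $V$, after which $Z$
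itself is adapted. Let $\Delta$ be the union of the members. Call a component of
$\Delta$ \emph{horizontal} if it meets $V$, and \emph{vertical} otherwise. A
horizontal component occurs in exactly one member, with multiplicity one.

Closed points are always adapted. By embedded resolution of curves on a regular
surface, we can blow up closed points outside $V$ until $\Delta$ is SNC and no
two horizontal components meet outside $V$. Let $\Gamma$ be the union of the
horizontal components.

Apply Lemma \ref{separate} on $Z\setminus\Gamma$, and blow up the closures of
the centers. Each closure is a closed point outside $\Gamma\cup V$ or a vertical
component $C$. So the scheme $Z$ and the divisor $\Delta$ do not change near
$\Gamma$. At a point of $C\cap\Gamma$, the divisor $\Delta$ has only one branch
other than $C$, and that branch is horizontal. Hence at most one member passes
through this point without containing $C$, and it is transversal to $C$. So $C$
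is adapted.

At the end, the old members have only horizontal components, and the new members
are distinct vertical components of $\Delta$. Since no two horizontal components
meet outside $V$, the scheme $Z$ is adapted at the points outside $V$. Over $V$
nothing has changed.
\end{proof}

In the next two lemmas, all schemes are of finite type over a scheme over which
$(R_n)$ holds.

\begin{lemma}\label{extend}
Let $\cB$ be a boundary on $Y$, and let $Z\subset Y$ be an integral closed
subscheme of dimension at most $n$. Let $V\subset Y$ be an open set such that
$Z\cap V$ is empty or adapted. Then there is an adapted sequence after which the
strict transform of $Z$ is adapted. Its centers lie outside $V$ and are properly
contained in the strict transforms of $Z$.
\end{lemma}

\begin{proof}
By (B2), we may assume that no member contains $Z$. Let $T$ be the total space
of $\bigoplus_{B\in\cB}\cO_Y(B)$, and embed $Y$ in $T$ by the canonical
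sections. The coordinate hyperplanes of $T$ form a SNC divisor, and their traces
on $Y$ are the members of $\cB$. Apply $(R_n)$ to $Z\subset T$, and restrict the
sequence to $Y$ by (B3).
\end{proof}

\begin{lemma}\label{clear}
Let $\cB$ be a boundary on a regular integral scheme $W$ of dimension at most
$n+1$. Then there is an adapted sequence after which the transforms of the
members of $\cB$ are empty.
\end{lemma}

\begin{proof}
Take the prime divisors that occur in the members of $\cB$ one at a time. Make
the strict transform of each adapted, by Lemma \ref{extend}, and then blow it
up, so that it becomes a new member. Afterwards every member is supported on the
union of the new members, which is SNC by (B1). Now apply Lemma \ref{separate}.
\end{proof}

\section{Toroidalization}

\begin{theorem}\label{lift}
Let $f:X\to Y$ be locally toroidal, and let $\pi:Y'\to Y$ be the blowup of an
admissible center $Z$. There is a sequence $\lambda:X'\to X$ of blowups with
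regular centers lying over $Z$, such that $f$ lifts to a locally toroidal
morphism $f':X'\to Y'$. An atlas for $f'$ is
\[
U_i'=\lambda^{-1}(U_i),\qquad V_i'=\pi^{-1}(V_i),\qquad
E_i'=V_i'\cap\pi^{-1}(E_i\cup Z).
\]
\end{theorem}

\begin{proof}
If $Z$ is a divisor, take $\lambda$ to be the identity and use Lemma
\ref{remove}(2). Otherwise, take a permissible sequence that principalizes
$\cI_Z\cO_X$, by Theorem \ref{principalization}, and use Part II of Lemma
\ref{effect}.
\end{proof}

From now on, every admissible blowup of $Y$ is accompanied by the sequence
$\lambda$ of this proof, and we keep the same letters for the new objects. We
also carry along a divisor $G$ on $Y$. It is empty at the start, and it is
replaced by $\pi^{-1}(G\cup Z)$ at each step. Thus $G\cap V_i\subset E_i$ for
all $i$, and $G$ is SNC.

Call a component of some $E_i$ \emph{free} if it is not contained in $G$. If
there are no free components, then $f$ is toroidal with respect to $G$. An
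admissible blowup does not increase the total number of free components of the
$E_i$. So it is enough to show that any one free component $H$ of an $E_i$ can
be eliminated. One way is to make its closure $\overline H$ admissible and blow
it up, which puts it into $G$. The other way is the following.

\begin{lemma}\label{delete}
Let $H$ be a free noncritical component of $E_i$. Let $I$ be an ideal on $V_i$
such that
\[
\cI_H\subset I,\qquad V(I)\ne H,\qquad I\cO_{U_i}\subset\cO_{U_i}(-R_H).
\]
Consider a sequence of admissible blowups whose centers, over $V_i$, lie in the
zero sets of the successive controlled transforms of $I$. If the last controlled
transform is the unit ideal, then the strict transform of $H$ can be deleted
from the $i$-th chart.
\end{lemma}

\begin{proof}
The first two conditions pass to the controlled transforms. They show that, over
$V_i$, each center is properly contained in the strict transform of $H$. By Part
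I of Lemma \ref{effect}, the third condition passes to the controlled transforms
too. So $R_H=0$ at the end, and Lemma \ref{remove}(3) applies.
\end{proof}

\begin{theorem}\label{target}
Suppose that $f$ has an atlas with $U_i=f^{-1}(V_i)$ for all $i$. Then $f$ has a
toroidalization. It can be chosen so that all centers, and the final divisor,
lie over $\Disc(f)$.
\end{theorem}

\begin{proof}
The hypothesis on the atlas is preserved by admissible blowups. Let $H$ be a
free component of $E_i$.

\smallskip
\textbf{Case 1.} \emph{$H$ is critical.}

Choose $\xi\in\Sing(f)$ over the generic point of $H$. If $\overline H$ meets
$V_j$, then $\xi\in U_j$. So $f(\xi)\in E_j$, and $\overline H\cap V_j$ is a
component of $E_j$. Hence $\overline H$ is admissible, and we blow it up.

\smallskip
\textbf{Case 2.} \emph{$H$ is noncritical.}

Write the closure of $R_H$ in $X$ as $\sum b_FF$, and put
\[
I=\bigcap_F\mathfrak a(F,b_F)\subset\cO_Y.
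\]
The restriction of $I$ to $V_i$ satisfies the three conditions of Lemma
\ref{delete}.

Each $\overline{f(F)}$ has codimension at least two, so $f$ is not flat at the
generic point of $F$. If $\overline{f(F)}$ meets $V_j$, that generic point lies
in $U_j$, and therefore in $f^{-1}(E_j)$. By Lemma \ref{valuation}, $I|_{V_j}$
is then monomial for $E_j$, for every $j$.

Apply Theorem \ref{principalization} to $I$ on $Y$. The centers are strata of
the inverse images of all the $E_j$ that they meet, so they are admissible.
Lemma \ref{delete} now eliminates $H$.

\smallskip
In both cases the centers lie over the closure of the critical values of the
current morphism. By induction they lie over the original $\Disc(f)$, and so
does $G$.
\end{proof}

\begin{theorem}\label{conditional}
Let $f:X\to Y$ be locally toroidal, with $\dim Y=d$. Then $f$ has a
toroidalization under either of the following hypotheses.
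\begin{enumerate}
\item $(R_{d-1})$ holds over $Y$.
\item $(R_{d-2})$ holds over $Y$, and the components of $\Disc(f)$ of
codimension one are regular. The latter condition holds whenever $f$ is proper.
\end{enumerate}
\end{theorem}

\begin{proof}
Start with the boundary $\cB$ formed by the closures of the components of all
the $E_i$. We use only adapted sequences. By (B1), the nonempty new members are
the components of $G$, and each free component of $E_i$ is the restriction to
$V_i$ of the transform of its own member. Hence adapted centers are admissible.
Let $H$ be a free component of $E_i$.

Under hypothesis (1), make $\overline H$ adapted by Lemma \ref{extend} and blow
it up. This proves the first assertion.

Next we check the last sentence of (2), for the original morphism. Let $W$ be a
component of $\Disc(f)$ of codimension one, and choose $\xi\in\Sing(f)$ over its
generic point. If $f$ is proper, every $q\in W$ is the image of a specialization
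$p$ of $\xi$. Choose $j$ with $p\in U_j$. Then $\xi\in U_j$, so $W\cap V_j$ is a
component of $E_j$. Hence $W$ is regular at $q$.

Now assume (2).

\smallskip
\textbf{Case 1.} \emph{$H$ is critical.}

Earlier steps changed nothing over the generic point of $H$. So $W=\overline H$
is the strict transform of a component of the original $\Disc(f)$. That
component is a regular member of $\cB$, so $W$ is regular by (B1).

Apply Lemma \ref{clear} to the traces on $W$ of the members that do not contain
$W$. By (B2) and (B3), this gives an adapted sequence on $Y$. Afterwards the
nonempty traces are the distinct components of a SNC divisor on $W$. So $W$ is
adapted, and we blow it up.

\smallskip
\textbf{Case 2.} \emph{$H$ is noncritical.}

The closure of $H$ may be singular, so we work over $V_i$. Any adapted sequence
over $V_i$ with centers of codimension at least two extends to an adapted
sequence over $Y$. Indeed, the closure of each center has dimension at most
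$d-2$. Lemma \ref{extend} makes that closure adapted, by blowups that change
nothing over $V_i$, and we can then blow it up. So it suffices to describe the
centers over $V_i$.

First apply Lemma \ref{clear} on $H$, as in Case 1. Afterwards, the members that
meet $H$ without containing it are components of $G$. Their traces are the
distinct components of the SNC divisor $G|_H$. In particular, $H$ meets no other
free component of $E_i$.

By Lemma \ref{model}, each component of $R_H$ maps into a stratum of $E_i$ that
is properly contained in $H$. Such a stratum lies in $G$. So
$R_H\le N f^*G$ on $U_i$ for some $N\ge1$, and the ideal
\[
I=\cO_{V_i}(-H)+\cO_{V_i}(-NG)
\]
satisfies the conditions of Lemma \ref{delete}. It is the ideal in $V_i$ of the
divisor $\Gamma=NG|_H$ of $H$.

A component $C$ of $\Gamma$ is adapted over $V_i$. Blowing it up does not change
$H$ or the collection of nonempty traces on $H$, since the new member takes the
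place of the one with trace $C$. The controlled transform of $I$ is the ideal of
$\Gamma-C$. After finitely many such blowups, the controlled transform is the
unit ideal, and Lemma \ref{delete} eliminates $H$.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{main}
Let $f:X\to Y$ be a locally toroidal morphism of regular integral excellent
schemes, of any characteristic, with $X$ of any dimension. Then $f$ has a
toroidalization in each of the following cases.
\begin{enumerate}
\item[(a)] $\dim Y\le3$.
\item[(b)] $\dim Y=4$ and $f$ is proper. More generally, $\dim Y=4$ and the
components of $\Disc(f)$ of codimension one are regular.
\item[(c)] There is an atlas with $U_i=f^{-1}(V_i)$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Cases (a) and (b) follow from Theorems \ref{surfaces} and \ref{conditional}.
Case (c) is Theorem \ref{target}.
\end{proof}

Finally, we show that the resolution hypotheses of Theorem \ref{conditional}
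have partial converses in the same dimensions.

\begin{theorem}\label{converse}
Let $k$ be an algebraically closed field and let $d\ge2$. Consider locally
toroidal morphisms of nonsingular $k$-varieties with target of dimension $d$.
\begin{enumerate}
\item Suppose that all of them have toroidalizations. Then every prime divisor
$H$ on a nonsingular $d$-fold $Y$ has a nonsingular birational transform after
some sequence of blowups of $Y$ with nonsingular centers.
\item Suppose that the projective ones have toroidalizations. Then for every
effective divisor $\Delta$ on a nonsingular $(d-1)$-fold $W$, there is a
projective birational morphism $\rho:W_1\to W$ such that $W_1$ is nonsingular
and $\rho^{-1}(\Delta)$ is SNC.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ be a nonsingular divisor on $Y$, with local equation $u$. The blowup of
$Y\times\mathbb P^1$ along $H\times\{0\}$ is locally either smooth over $Y$ or
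given by $u=st$. So it is flat over $Y$ and toroidal with respect to $H$. Its
fibers over $H$ are reducible.

We use the following observation. Let $f$ be proper and flat over an open set
$Y^\circ\subset Y$, with generic fiber $\mathbb P^1$. Take a toroidalization as
in Definition \ref{def:toroidal}, with divisor $E$ on $Y_1$. Then
\begin{equation}\label{forced}
\pi^{-1}(q)\subset E\quad\text{for all closed points $q\in Y^\circ$ with
$f^{-1}(q)$ reducible.}
\end{equation}
Indeed, over $Y^\circ$ the scheme $X\times_YY_1$ is integral, by flatness. So
the proper birational morphism $X_1\to X\times_YY_1$ is surjective there. Over
$\pi^{-1}(Y^\circ)\setminus E$, the morphism $f_1$ is smooth and proper with
geometrically connected generic fiber. Its fibers there are thus irreducible,
and they map onto the corresponding fibers of $f$. This proves (\ref{forced}).

(1) Let $Y^\circ$ be the complement of the singular locus of $H$. Let $X$ be the
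blowup of $Y^\circ\times\mathbb P^1$ along $(H\cap Y^\circ)\times\{0\}$. The
morphism $f:X\to Y$ has the atlas consisting of $(X,Y^\circ,H\cap Y^\circ)$ and
$(f^{-1}(Y\setminus H),Y,\emptyset)$. By (\ref{forced}), the birational
transform of $H$ in a toroidalization is a component of $E$. So it is
nonsingular.

(2) Let $Y$ be the total space of $\cO_W(\Delta)$. Let $H_0\cong W$ be the zero
section and $H_1$ the graph of the canonical section, so that
$H_0\cap H_1=\Delta$. Let $X$ be the blowup of $Y\times\mathbb P^1$ along the
disjoint centers $H_0\times\{0\}$ and $H_1\times\{\infty\}$.

The morphism $f:X\to Y$ is projective and flat. It is toroidal with respect to
$H_0$ over $\mathbb P^1\setminus\{\infty\}$, and with respect to $H_1$ over
$\mathbb P^1\setminus\{0\}$. So it is locally toroidal. By (\ref{forced}), a
toroidalization satisfies $\pi^{-1}(H_0\cup H_1)\subset E$.

The birational transform $W_1$ of $H_0$ is therefore a component of $E$, and
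$\pi^{-1}(H_1)$ is a union of other components of $E$. Hence $W_1$ is
nonsingular, and the inverse image $W_1\cap\pi^{-1}(H_1)$ of $\Delta$ is a SNC
divisor on it.
\end{proof}

Every variety over $k$ is birational to a hypersurface in a projective space. So
a positive answer to Question \ref{question} over $k$ in all dimensions, even
for projective morphisms only, would give every variety over $k$ a nonsingular
projective model.

\begin{thebibliography}{AKMW}

\bibitem[AKMW]{AKMW} D. Abramovich, K. Karu, K. Matsuki and J. W{\l}odarczyk,
\emph{Torification and factorization of birational maps}, J. Amer. Math. Soc.
15 (2002), 531--572.

\bibitem[A]{A} R. Ahmadian, \emph{Toroidalization of locally toroidal
morphisms}, arXiv:2012.04499.

\bibitem[BM]{BM} E. Bierstone and P. Milman, \emph{Desingularization of toric
and binomial varieties}, J. Algebraic Geom. 15 (2006), 443--486.

\bibitem[CJS]{CJS} V. Cossart, U. Jannsen and S. Saito, \emph{Canonical embedded
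and non-embedded resolution of singularities for excellent two-dimensional
schemes}, arXiv:0905.2191, version of February 2013 (whose numbering we use).
Published as \emph{Desingularization: Invariants and Strategy}, Lecture Notes in
Math. 2270, Springer, 2020.

\bibitem[CPS]{CPS} V. Cossart, O. Piltant and B. Schober, \emph{Principalization
of ideals using desingularization}, arXiv:2611.36073.

\bibitem[C1]{C1} S. D. Cutkosky, \emph{Monomialization of Morphisms from 3-Folds
to Surfaces}, Lecture Notes in Math. 1786, Springer, 2002.

\bibitem[C2]{C2} S. D. Cutkosky, \emph{Toroidalization of dominant morphisms of
3-folds}, Mem. Amer. Math. Soc. 190 (2007), no. 890.

\bibitem[H]{H} K. Hanumanthu, \emph{Toroidalization of locally toroidal
morphisms from N-folds to surfaces}, arXiv:0803.4210.

\bibitem[K]{K} K. Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in
Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins Univ. Press,
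1989, 191--224.

\bibitem[KS]{KS} K. Kiyek and J. St\"uckrad, \emph{Integral closure of monomial
ideals on regular sequences}, Rev. Mat. Iberoamericana 19 (2003), 483--508.

\bibitem[O]{O} M. Olsson, \emph{Logarithmic geometry and algebraic stacks}, Ann.
Sci. \'Ecole Norm. Sup. (4) 36 (2003), 747--791.

\bibitem[S]{S} M. Spivakovsky, \emph{A solution to Hironaka's polyhedra game},
in Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983, 419--432.

\bibitem[W]{W} J. W{\l}odarczyk, \emph{Functorial resolution except for toroidal
locus. Toroidal compactification}, arXiv:2007.13846.

\end{thebibliography}
\end{document}
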